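\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\factor}{factor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Approximately Optimal Core Shapes by Dynamic Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Tucker packing problem} models the choice of a core shape for a
Tucker decomposition with a limited number of parameters.
Ghadiri, Fahrbach, Fu, and Mirrokni proved that it has a polynomial-time
approximation scheme by splitting the budget in many ways and calling an
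approximation scheme for matroids with two knapsack constraints on each split.
We give an elementary proof that consists of one dynamic program and one
induction, and that uses no outside results.
The algorithm returns a $(1-\eps)$-approximation in time $O(Nm^4/\eps)$,
where $N$ is the order of the tensor and $m$ is the sum of its dimensions.
It is therefore \emph{fully} polynomial, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

A Tucker decomposition compresses an $I_1\times\dots\times I_N$ tensor into a
core of shape $R_1\times\dots\times R_N$ and one $I_n\times R_n$ factor matrix
for each mode. It is a standard way to store multiway data compactly
\citep{kolda2009}. When memory is limited, the modes compete for it: raising one
rank widens a factor matrix and also makes every other rank more expensive,
because the ranks multiply in the core.

\citet{ghadiri2023} captured this trade-off in the \emph{Tucker packing problem},
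which scores a core shape by the squared higher-order singular values that it retains.
Their main result (Theorem~4.6 there) is a polynomial-time approximation scheme (PTAS).
For a budget $c$ and $0<\eps<1/3$, it finds a $(1-3\eps)$-approximate solution in time
\begin{equation}
\label{eq:old-time}
  O\Bigl(\bigl(\log_{1+\eps}c+\lceil 1/\eps\rceil m\bigr)\,m^{O(1/\eps)}\Bigr),
  \qquad\text{where } m=\sum_{n=1}^N I_n.
\end{equation}
Their proof rests on a general theorem about budgeted matroid optimization,
and they ask whether a fully polynomial-time approximation scheme (FPTAS) exists.
This paper is about the following question:
\begin{quote}
\emph{If the ranks are chosen one mode at a time, how little must we remember
about the earlier choices?}
\end{quote}
Three numbers are enough, and each is handled differently.
The cost of the factor matrices is an integer no larger than $m^2$, so we
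\emph{record it exactly}. The objective only has to be approximated, so we
\emph{round it}. The cost of the core can be exponentially large, but it is the
only quantity left, so we \emph{minimize it}.

\subsection{Our contributions and techniques}

\begin{enumerate}
\item We give a short, self-contained proof that Tucker packing can be
$(1-\eps)$-approximated in time $O(Nm^4/\eps)$ (Theorem~\ref{thm:main}).
This implies both the ratio and the running time of \citet{ghadiri2023}, and it
answers their FPTAS question in the input model of their PTAS.
The proof needs no budget splits, logarithmic weights, matroids, or linear programs.

\item Separately, we note that their application to reconstruction error has a
direct proof. A threshold rule gives a core shape whose error is at most $N$ times
the optimum, with no additive term (Theorem~\ref{thm:error}).
\end{enumerate}

\subsection{Related works}

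\paragraph{Core shape selection.}
The proof of \citet{ghadiri2023} treats separately the case where all optimal
ranks are small and the case where one is large. In each case it guesses how to
divide the budget between the core and the factors, and then invokes the PTAS of
\citet{grandoni2014} for budgeted matroid independent sets. That PTAS in turn
guesses the most valuable items, solves a linear program over the matroid
polytope, and rounds the solution using the structure of low-dimensional faces.

The simplest earlier proof that we know is the variant in Appendix~B of
\citet{ghadiri2023}. It avoids the two cases by observing that the factor cost
takes at most $\sum_n I_n^2$ values, and it calls the PTAS of
\citet{grandoni2014} once for each value. We borrow this observation, but use it
to index a table, which makes the call unnecessary.
Recent work on tensor network structure search \citep{guo2026,baba2026} studies
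the reverse problem of minimizing storage at a prescribed error.
We are not aware of an earlier FPTAS for Tucker packing.

\paragraph{Knapsack approximation schemes.}
Our technique is classical, and only its application to Tucker packing is new.
Approximation schemes built from dynamic programs go back to \citet{ibarra1975}
and \citet{lawler1977}; see \citet{woeginger2000} for a general framework.
Keeping one partial solution per interval of objective values is the
\emph{interval partitioning} method of \citet{sahni1977}.
Two-dimensional knapsack has no FPTAS in general unless $\mathrm{P}=\mathrm{NP}$
\citep{korte1981}, but this barrier disappears when one of the two weights is a
small integer. \citet{caprara2000} exploit this for knapsack with a cardinality
constraint, and our factor cost plays the role of their cardinality.

\section{Preliminaries}

\paragraph{Notation.}
Let $[k]=\{1,\dots,k\}$. An instance consists of positive integers
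$I_1,\dots,I_N$ with sum $m$, a budget $c$, and numbers
$a^{(n)}_1\ge\dots\ge a^{(n)}_{I_n}\ge0$ for each $n\in[N]$.
A \emph{prefix} of length $n\in\{0,\dots,N\}$ is a tuple
$\mat r=(R_1,\dots,R_n)\in[I_1]\times\dots\times[I_n]$.
Its \emph{factor cost}, \emph{core cost}, and \emph{value} are
\[
  \factor(\mat r)=\sum_{j=1}^n I_jR_j,\qquad
  \core(\mat r)=\prod_{j=1}^n R_j,\qquad
  f(\mat r)=\sum_{j=1}^n\sum_{i=1}^{R_j}a^{(j)}_i .
\]
For the empty prefix $()$, these are $0$, $1$, and $0$.
A \emph{core shape} is a prefix of length $N$, and $\mat 1$ is the core shape
$(1,\dots,1)$.

\begin{definition}[Tucker packing problem; \citealp{ghadiri2023}]
A core shape $\mat r$ is \emph{feasible} if $\core(\mat r)+\factor(\mat r)\le c$.
The goal is to find a feasible core shape of maximum value.
\end{definition}

We assume that $c\ge m+1$, which says that the cheapest shape $\mat 1$ is
feasible. We also assume that $f(\mat 1)>0$, since otherwise every $a^{(n)}_i$ is
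zero and $\mat 1$ is optimal.

\paragraph{Model of computation.}
As in the PTAS of \citet{ghadiri2023}, the input lists all $m$ numbers
$a^{(n)}_i$.\footnote{Their NP-hardness reduction uses a compressed encoding, with
$I_n$ in binary and zero entries omitted. Neither~\eqref{eq:old-time} nor our
bound is polynomial in the length of that encoding.}
Running times count arithmetic operations, comparisons, floors, and array
accesses. Core costs are at most $\prod_n I_n\le2^m$ and values are sums of input
numbers, so on rational inputs each operation takes polynomially many bit operations.

\section{Algorithm}
\label{sec:algorithm}

\subsection{Warm-up: Discarding prefixes without loss}

Suppose that two prefixes of the same length agree in factor cost and in value.
If we complete both with the same ranks, they still agree in factor cost and in
value, and their core costs are multiplied by the same number.
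Hence the prefix with the larger core cost can be discarded.
This rule gives an exact algorithm, which is slow only because there can be many
distinct values. To make it fast, we apply the rule to prefixes whose values are
merely close.

\subsection{FPTAS for the Tucker packing problem}

\paragraph{Algorithm description.}
Round $n$ extends each surviving prefix by every possible rank for mode $n$.
It labels each extension with its exact factor cost and its rounded value,
and keeps one extension per label. The budget is not consulted until the last line.

\begin{algorithm}[H]
\caption{\texttt{TuckerPackingDP}}
\label{alg:dp}
\textbf{Input:} Tucker packing instance, error $0<\eps<1$
\begin{algorithmic}[1]
  \STATE Set $\delta\gets\eps f(\mat 1)/N$ and $S_0\gets\{()\}$
  \FOR{$n=1$ to $N$}
    \STATE Give each candidate $\mat s\in S_{n-1}\times[I_n]$ the label
           $\bigl(\factor(\mat s),\lfloor f(\mat s)/\delta\rfloor\bigr)$
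    \STATE Form $S_n$ by keeping, for each label that occurs, one candidate of minimum core cost
  \ENDFOR
  \STATE \textbf{return} a feasible shape in $S_N$ of maximum value
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
For every $0<\eps<1$, Algorithm~\ref{alg:dp} finds a feasible core shape whose
value is at least $1-\eps$ times the optimum, and it runs in time $O(Nm^4/\eps)$.
\end{theorem}

\begin{proof}
We claim that for every prefix $\mat r$ of length $n$, some $\mat s\in S_n$ satisfies
\begin{equation}
\label{eq:invariant}
  \factor(\mat s)=\factor(\mat r),\qquad
  \core(\mat s)\le\core(\mat r),\qquad
  f(\mat s)\ge f(\mat r)-n\delta .
\end{equation}
This is trivial for $n=0$. For $n\ge1$, write $\mat r=(\mat r',R)$, and let
$\mat s'\in S_{n-1}$ be given by the claim for $\mat r'$.
Appending $R$ to both $\mat r'$ and $\mat s'$ adds the same amount to their factor
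costs, multiplies their core costs by $R$, and adds the same amount to their values.
Thus the candidate $(\mat s',R)$ satisfies~\eqref{eq:invariant} with
$(n-1)\delta$ in place of $n\delta$.
The member of $S_n$ with the same label as this candidate has the same factor
cost, no larger core cost, and a value that differs by less than $\delta$.
This proves the claim.

Apply the claim to an optimal shape $\mat r^*$. The resulting $\mat s\in S_N$
costs no more than $\mat r^*$, so it is feasible.
Since $f(\mat 1)\le f(\mat r^*)$, its value is
\[
  f(\mat s)\ge f(\mat r^*)-\eps f(\mat 1)\ge(1-\eps)f(\mat r^*).
\]

For the running time, we count labels. A factor cost is an integer between $0$
and $\sum_n I_n^2\le m^2$. A value is a sum of at most $m$ terms
$a^{(n)}_i\le a^{(n)}_1\le f(\mat 1)$, so $0\le f(\mat s)/\delta\le Nm/\eps$.
Hence there are $K=O(Nm^3/\eps)$ labels, and round $n$ has at most $KI_n$ candidates.
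Store $S_n$ in an array indexed by label, and represent a prefix by its two costs,
its value, its last rank, and a pointer to its parent.
Trying the ranks in increasing order then takes $O(1)$ time per candidate,
so the total time is $O(K\sum_n I_n)=O(Nm^4/\eps)$.
\end{proof}

Theorem~\ref{thm:main} contains the guarantee of
\citet[Theorem~4.6]{ghadiri2023}.\footnote{Their printed statement points to the
display for a general downward closed family of shapes. Their algorithm and proof
concern the Tucker budget constraint, and we read the statement accordingly.}
Indeed, for $0<\eps<1/3$ we have $1-\eps\ge1-3\eps$, and $N\le m$ gives
$Nm^4/\eps\le\lceil1/\eps\rceil m\cdot m^{2/\eps}$, which is
within~\eqref{eq:old-time}.
For completeness, Appendix~\ref{app:splitting} also derives the guarantee for
their particular algorithm, again without matroid optimization.

\begin{remark}
The set $S_N$ does not depend on $c$. One run therefore gives a
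$(1-\eps)$-approximate shape for every budget $c\ge m+1$ at once.
\end{remark}

\section{Reconstruction error}

This section is independent of Section~\ref{sec:algorithm}.
Fix a tensor $\mathcal X\in\mathbb R^{I_1\times\dots\times I_N}$, and let
$L(\mat r)$ be the least squared Frobenius error of a Tucker decomposition of
$\mathcal X$ with core shape $\mat r$.
\citet[Lemma~3.7]{ghadiri2023} use a $(1-\eps/N)$-approximate packing to obtain a
feasible shape with error at most
$N\cdot L(\mat r^*)+\eps\|\mathcal X\|_{\mathrm F}^2$, where $\mat r^*$ is the
feasible shape of least error. Theorem~\ref{thm:main} supplies such a packing in
time $O(N^2m^4/\eps)$. If only the error bound is wanted, there is a shorter route.

The mode-$n$ unfolding of $\mathcal X$ is the matrix whose rows are indexed by
mode $n$ and whose columns are indexed by the other modes.
For $R\in[I_n]$, let the \emph{tail} $t_n(R)$ be the sum of its squared singular
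values other than the $R$ largest. Every core shape satisfies the classical bounds
\begin{equation}
\label{eq:tails}
  \max_{n\in[N]}t_n(R_n)\le L(\mat r)\le\sum_{n=1}^N t_n(R_n).
\end{equation}
The lower bound is the theorem of \citet{eckart1936}, since the mode-$n$ unfolding
of the approximation has rank at most $R_n$. The upper bound is the error estimate
for the truncated higher-order singular value decomposition
\citep[Property~10]{delathauwer2000}.

For $\tau\ge0$, let $\mat r(\tau)$ be the shape whose $n$-th rank is the least
$R\in[I_n]$ with $t_n(R)\le\tau$. It exists because $t_n(I_n)=0$.
Using one tolerance for all modes is a standard truncation rule (see, e.g.,
\citealp{vannieuwenhoven2012}), and \citet{baba2026} use such least ranks to bound
storage from below. We fit the tolerance to the budget.

\begin{theorem}
\label{thm:error}
Let $\tau_0$ be the smallest of the $m$ tails for which $\mat r(\tau_0)$ is
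feasible. Then $L(\mat r(\tau_0))\le N\cdot L(\mat r^*)$.
Given the singular values, $\mat r(\tau_0)$ can be found in time $O(m\log(2m))$.
\end{theorem}

\begin{proof}
Let $\tau=\max_n t_n(R^*_n)$. Then $\mat r(\tau)\le\mat r^*$ coordinatewise, so
$\mat r(\tau)$ is feasible. Hence $\tau_0$ exists and $\tau_0\le\tau$.
By~\eqref{eq:tails}, we have
$L(\mat r(\tau_0))\le N\tau_0\le N\tau\le N\cdot L(\mat r^*)$.
Raising the tolerance never raises a rank, so we can find $\tau_0$ by binary
search over the sorted tails, with $O(m)$ time per test.
\end{proof}

\appendix

\section{Additional analysis for Section~\ref{sec:algorithm}}
\label{app:splitting}

\citet{ghadiri2023} state their theorem for a specific algorithm,
\texttt{TuckerPackingSolver}. We check here that~\eqref{eq:invariant} also
replaces the matroid PTAS inside that algorithm.
Nothing in the main text depends on this appendix.

Let $Q(x,y,h)$ be the problem of maximizing $f$ over the core shapes with core
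cost at most $x$, factor cost at most $y$, and all ranks at most $h$.
Their algorithm takes a $(1-\eps)$-approximate solution of each feasible problem among
\[
  Q\bigl(c-y,\,y,\,\lceil1/\eps\rceil\bigr)\text{ for }y\in\bigl[\lceil1/\eps\rceil m\bigr],
  \qquad
  Q(x,\,c-x,\,\infty)\text{ for }x=(1+\eps)^k\le c,\ k\in\mathbb Z_{\ge0},
\]
and returns the best one. All of these solutions respect the budget $c$.

\begin{theorem}[{\citealp[Theorem~4.6]{ghadiri2023}}]
For $0<\eps<1/3$, the output of \textup{\texttt{TuckerPackingSolver}} has value at
least $1-3\eps$ times the optimum, and the algorithm can be implemented within the
time bound~\eqref{eq:old-time}.
\end{theorem}

\begin{proof}
Assume $m\ge2$, as otherwise there is only one shape.
To solve $Q(x,y,h)$, run Algorithm~\ref{alg:dp} using only ranks at most $h$, and
test the two cost bounds in the last line.
The same induction proves~\eqref{eq:invariant} for all prefixes with ranks at most
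$h$. Since~\eqref{eq:invariant} controls each cost separately, we get a
$(1-\eps)$-approximation whenever $Q(x,y,h)$ is feasible.
Each call takes time $O(m^5/\eps)=O(m^{3/\eps})$, which gives~\eqref{eq:old-time}.

The rest condenses the original argument. As $(1-\eps)(1-2\eps)\ge1-3\eps$, it
suffices to find a shape of value at least $(1-2\eps)f(\mat r^*)$ that is feasible
for some subproblem, where $\mat r^*$ is an optimal packing.
If all ranks of $\mat r^*$ are at most $\lceil1/\eps\rceil$, take $\mat r^*$ itself
with $y=\factor(\mat r^*)$.
Otherwise, replace one rank $R>1/\eps$ of $\mat r^*$ by
\[
  R'=\lfloor R/(1+\eps)\rfloor\ge(1-\eps)R-1\ge(1-2\eps)R>0 .
\]
The sequences are non-increasing, so the new shape retains at least an $R'/R$
fraction of the value. Let $x$ be the largest power of $1+\eps$ not exceeding
$\core(\mat r^*)$. The new core cost is at most $\core(\mat r^*)/(1+\eps)\le x$,
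and the new factor cost is at most $c-\core(\mat r^*)\le c-x$.
Thus the new shape is feasible for $Q(x,c-x,\infty)$.
\end{proof}

\end{document}
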